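\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[letterpaper,margin=1.25in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\pr}{{\rm pr}}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{\bf Remark}

\begin{document}

\title[Functoriality by change of variables]{Functoriality for compositions of rational maps by change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the finite fiber criterion for the equality
$(g\circ f)^*=f^*\circ g^*$ on cohomology, and of Roeder's strengthening of the
Dinh--Sibony criterion. A partition of unity produces closed forms whose trace
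under $f$ is smooth, after which both criteria come down to a change of
variables in an integral. The proof uses neither intersection theory nor
pullbacks of currents, and it applies to all compact complex manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$, $Y$ and $Z$ be compact connected complex manifolds of dimension $k$, and
let $f:X\dashrightarrow Y$ and $g:Y\dashrightarrow Z$ be dominant meromorphic
maps. Dominant rational maps of projective manifolds are the main example. Write
$I_f$ for the indeterminacy set of $f$, $\Gamma_f\subset X\times Y$ for its graph,
and $\pi_1,\pi_2$ for the projections of $X\times Y$. The graph acts on
cohomology with complex coefficients by
\begin{equation}\label{EQ:DEF}
f^*\alpha:=\pi_{1*}\big([\Gamma_f]\smile\pi_2^*\alpha\big).
\end{equation}
Fibers are also taken in the graph, so that
$f^{-1}(y):=\{x:(x,y)\in\Gamma_f\}$.

The equality $(g\circ f)^*=f^*\circ g^*$ can fail. When it holds for all iterates
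of a selfmap, the dynamical degrees become spectral radii of matrices, and so
conditions that guarantee it are useful in dynamics. For the second cohomology
they go back to Forn\ae ss--Sibony \cite{FS}, Diller--Favre \cite{DF} and
Bedford--Kim \cite{BK}; see \cite{TAKENAWA} for a recent treatment by divisors.
In higher degrees there are two established methods. Dinh--Sibony
\cite{DS1,DS2} and Truong \cite{TRUONG} pull back positive closed currents, which
takes mass estimates and approximation theorems. Roeder \cite{ROEDER}, building on
Amerik \cite{AMERIK}, expresses $f^*\circ g^*$ through a cup product on
$X\times Y\times Z$ and computes it by intersection theory. His strongest
criterion uses Fulton's excess intersection formula.

In this note we deduce the criteria of \cite{ROEDER} from a change of variables.
For an analytic subset $A\subset Y$, possibly all of $Y$, put
\[
\Sigma_f(A):=\{x\in X:\ x\text{ is a non-isolated point of }f^{-1}(y)
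\text{ for some }y\in A\}.
\]
If $h$ is meromorphic and $\varphi$ is a smooth form, then $h^*\varphi$ denotes
the ordinary pullback, defined outside $I_h$.

\begin{proposition}\label{PROP:CHANGE}
Let $\beta$ be a smooth closed form on $X$ whose support is disjoint from
$\Sigma_f(A)$. There is an integrable form $S$ on $Y$, closed as a current and
smooth in a neighborhood of $A$, such that
\begin{equation}\label{EQ:CHANGE}
\int_X\beta\wedge(h\circ f)^*\varphi=\int_Y S\wedge h^*\varphi
\end{equation}
for every meromorphic map $h$ from $Y$ to a compact complex manifold $M$ and every
smooth closed form $\varphi$ on $M$ of degree $2k-\deg\beta$.
\end{proposition}

The point is that $S$ is smooth near $A$, even where $f$ is ramified. Taking
$A=Y$ gives the main criterion of \cite{ROEDER} at once.

\begin{proposition}[{Roeder \cite[Prop.~1.2]{ROEDER}}]\label{PROP:FINITE}
Let $\widetilde X$ be a compact complex manifold, and let $\pr:\widetilde X\to X$
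and $\widetilde f:\widetilde X\to Y$ be dominant holomorphic maps with
$\widetilde f=f\circ\pr$ outside $\pr^{-1}(I_f)$. If every fiber of $\widetilde f$
is finite, then $(g\circ f)^*=f^*\circ g^*$ on $H^i(Z)$ for all $i$.
\end{proposition}

Koch and Roeder \cite{KR} apply this criterion to maps of moduli space, and they
attribute it to \cite{AMERIK,DS2} as well. Taking $A=I_g$ gives the strongest
criterion of \cite{ROEDER}, a variant of \cite[Prop.~5.3.5]{DS2}. The set
$\Sigma_f(I_g)$ is the one called $\Sigma'_f$ in \cite{ROEDER}, because a
holomorphic map is locally finite exactly at the isolated points of its fibers.
We set $\dim\emptyset=-\infty$.

\begin{proposition}[{Dinh--Sibony, Roeder \cite[Prop.~1.6]{ROEDER}}]\label{PROP:DS}
If $\dim\Sigma_f(I_g)<k-p$, then $(g\circ f)^*=f^*\circ g^*$ on $H^i(Z)$ for
$0\le i\le 2p+1$.
\end{proposition}

\begin{corollary}[Bedford--Kim, Diller--Favre]\label{COR}
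Suppose that no hypersurface $H\subset X$ satisfies $f(H\setminus I_f)\subset I_g$.
Then $(g\circ f)^*=f^*\circ g^*$ on $H^i(Z)$ for $i\le3$, and for all $i$ if $k=2$.
\end{corollary}

\begin{remark}
In \cite{ROEDER} the manifolds are projective, and Proposition \ref{PROP:DS} is
stated for $1\le i\le2p$, although the argument there also reaches $i=2p+1$. Our
proof needs no K\"ahler hypothesis, but unlike intersection theory it is tied to
the field $\C$. We treat only sufficient conditions. For the converse of Corollary
\ref{COR} on projective manifolds, see \cite{DF,BAYRAKTAR,TAKENAWA}.
\end{remark}

\begin{remark}
Several of the ideas below have been used before. Truong \cite{TRUONG} studies
pullbacks by pairing with regularizations of the pushforward of a test form. Dinh
and Sibony \cite[\S3]{DS1} use the fact that a form pulled back from the base of a
branched covering pushes forward to a multiple of itself. In the finite case,
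(\ref{EQ:CHANGE}) is a de Rham counterpart of the naturality of the transfer for
ramified coverings \cite{SMITH}. What we add is the observation that a cohomology
class can be represented by a form that is \emph{locally} pulled back from the base
(Lemma \ref{LEM:FLAT}). This removes the need for any limiting argument.
\end{remark}

Standard facts are collected in \S\ref{SEC:BACKGROUND}. We prove Proposition
\ref{PROP:CHANGE} in \S\ref{SEC:CHANGE} and deduce the criteria in
\S\ref{SEC:CRITERIA}. Two examples in \S\ref{SEC:EXAMPLES} show why the smoothness
of $S$ is the issue.

\section{Background from analytic geometry and de Rham theory}\label{SEC:BACKGROUND}

We use the following textbook facts. See \cite[Ch.~III, \S2]{DEMAILLY} for (a),
\cite{DERHAM} for (b), and \cite{FISCHER} and \cite[Ch.~II]{DEMAILLY} for (c).

\begin{itemize}
\item[(a)] (Stokes' theorem, after Lelong.) Let $V$ be a compact irreducible
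analytic set of dimension $k$ in a complex manifold. Smooth $2k$-forms on the
manifold are absolutely integrable over the regular part of $V$, and exact forms
have integral zero. Proper analytic subsets of $V$ have measure zero.
\item[(b)] (de Rham.) The inclusion of smooth forms into currents induces an
isomorphism on cohomology, and also on cohomology with compact supports. On a
compact oriented manifold, the class of a closed current is determined by its
values on smooth closed forms.
\item[(c)] There is a set $Y_0\subset Y$, the complement of a proper analytic
subset, over which $\pi_2:\Gamma_f\to Y$ is a finite unramified covering. The
intersection of $Y_0$ with a coordinate ball is connected. The set $\Sigma_f(A)$ is
compact and analytic, by the semicontinuity of fiber dimension and the proper
mapping theorem.
\end{itemize}

Let $\varphi$ be a smooth closed form on $Y$. For every smooth form $\psi$ on $X$
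of complementary degree, (a) gives
$\int_X\psi\wedge f^*\varphi=\int_{\Gamma_f}\pi_1^*\psi\wedge\pi_2^*\varphi$.
Thus the form $f^*\varphi$ is integrable, is closed as a current, and represents the
pullback (\ref{EQ:DEF}) of the class of $\varphi$. The same holds for $g$ and
$g\circ f$.

The next two lemmas are also standard. They are not needed for Propositions
\ref{PROP:CHANGE} and~\ref{PROP:FINITE}.

\begin{lemma}\label{LEM:AVOID}
If $\Sigma\subset X$ is analytic and $j>2\dim\Sigma$, then every class in $H^j(X)$
contains a smooth form whose support is disjoint from $\Sigma$.
\end{lemma}

\begin{proof}
The sequence $H^j_c(X\setminus\Sigma)\to H^j(X)\to H^j(\Sigma)$ is exact. Its last
term vanishes, since $\Sigma$ has a triangulation of real dimension
$2\dim\Sigma$ \cite{LOJ}.
\end{proof}

\begin{lemma}\label{LEM:SMOOTH}
Let $T$ be a closed current on $Y$ that is smooth outside a compact subset of an
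open set $N$. Then $T=\omega+du$, where $\omega$ is a smooth closed form and $u$ is a
current with compact support in $N$.
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(N)$ equal to $1$ near that compact set. The current
$d(\chi T)=d\chi\wedge T$ is smooth. Applying (b) twice on $N$, we get
$d(\chi T)=d\lambda$ and then $\chi T-\lambda=\mu+du$, where $\lambda,\mu$ are smooth
and $\lambda,\mu,u$ have compact support in $N$. Put
$\omega=(1-\chi)T+\lambda+\mu$.
\end{proof}

\section{Proof of the change of variables formula}\label{SEC:CHANGE}

We begin by perturbing $\pi_1$ so that, near a given set, it depends only on $y$.
The technique is the one familiar from Whitney's approximation theorem.

\begin{lemma}\label{LEM:FLAT}
Let $E\subset X\times Y$ be a compact set whose slices
$E_y=\{x:(x,y)\in E\}$ are finite. Let $\beta$ be a smooth closed form on $X$, and let
$K$ be a compact neighborhood of its support. Then $\pi_1^*\beta$ is cohomologous to
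a smooth closed form $\theta$ on $X\times Y$ such that
\begin{itemize}
\item[(i)] $\theta$ vanishes outside $K\times Y$, and
\item[(ii)] near each point of $E$, $\theta$ is the pullback under $\pi_2$ of a smooth
form defined on an open subset of $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
Embed $X$ smoothly in some $\R^n$. Take $\varepsilon>0$ so small that the nearest
point projection $P$ onto $X$ is smooth on the $\varepsilon$-neighborhood of $X$, and
that $K$ contains all points of $X$ within $2\varepsilon$ of $\supp\beta$.

For $b\in Y$ define $c_b:X\to\R^n$ by
\[
c_b(x)=x+\sum_{a\in E_b}\phi_a(x)(a-x).
\]
Here the $\phi_a:X\to[0,1]$ are smooth functions with disjoint supports, and
$\phi_a$ equals $1$ near $a$ and is supported in the open $\varepsilon$-ball about
$a$. Then $|c_b(x)-x|<\varepsilon$, and $c_b$ is locally constant on an open
neighborhood of $E_b$. Since $E$ is compact, this neighborhood contains $E_y$ for all
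$y$ in an open neighborhood $W_b$ of $b$. Take a smooth partition of unity
$\{\chi_b\}$ subordinate to a finite cover of $Y$ by sets $W_b$, and put
\[
c(x,y)=\sum_b\chi_b(y)\,c_b(x),\qquad r=P\circ c,\qquad\theta=r^*\beta .
\]
Since $|c(x,y)-x|<\varepsilon$, the map $r$ is well defined, and
$P\big((1-t)x+t\,c(x,y)\big)$ is a homotopy from $\pi_1$ to $r$. Hence $\theta$ is
cohomologous to $\pi_1^*\beta$. We have $|r(x,y)-x|<2\varepsilon$, which gives (i).
Near a point of $E$, each term $\chi_b(y)c_b(x)$ either vanishes or has $c_b$
constant. So $r$ depends only on $y$ there, which gives (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:CHANGE}]
Choose a compact neighborhood $K$ of $\supp\beta$ disjoint from $\Sigma_f(A)$, and let
$E=\Gamma_f\cap(K\times A)$. Each slice $E_y$ is compact and consists of isolated
points of $f^{-1}(y)$, so it is finite. Let $\theta$ be given by Lemma \ref{LEM:FLAT}.
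On $Y_0$ define its trace
\[
S:=\sum_s s^*\theta,
\]
where $s$ runs over the local sections of the covering $\pi_2:\Gamma_f\to Y$. Changing
variables on each sheet gives
\begin{equation}\label{EQ:TRACE}
\int_{\Gamma_f}\theta\wedge\pi_2^*\psi=\int_YS\wedge\psi
\end{equation}
for any measurable form $\psi$ for which the left side converges absolutely, and then
the right side does too. Taking $\psi$ smooth and using (a), we see that $S$ is
integrable and closed.

To prove (\ref{EQ:CHANGE}), let $V\subset X\times Y\times M$ be the graph of the
meromorphic map $(f,h\circ f)$. Omitting pullbacks by projections from the notation,
we have
\[
\int_X\beta\wedge(h\circ f)^*\varphi=\int_V\beta\wedge\varphi
=\int_V\theta\wedge\varphi=\int_{\Gamma_f}\theta\wedge h^*\varphi
=\int_YS\wedge h^*\varphi .
\]
The first and third equalities hold because the projections $V\to\Gamma_f\to X$ are
isomorphisms outside proper analytic subsets. The second is (a), since
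$(\beta-\theta)\wedge\varphi$ is exact. The fourth is (\ref{EQ:TRACE}), with absolute
convergence supplied by (a) on $V$.

It remains to show that $S$ is smooth near a point $b\in A$. Write
$E_b=\{a_1,\dots,a_m\}$. By (ii), there are disjoint open balls $B_j\ni a_j$ with
$\overline{B_j}\cap f^{-1}(b)=\{a_j\}$, a ball $W\ni b$, and smooth forms $\theta_j$ on
$W$, such that $\theta=\pi_2^*\theta_j$ on $B_j\times W$. The compact set
\[
\Big(K\cup\bigcup_j\overline{B_j}\Big)\setminus\bigcup_jB_j
\]
misses $f^{-1}(b)$. After shrinking $W$, it misses $f^{-1}(y)$ for all $y\in W$. Thus no
sheet over $W\cap Y_0$ meets $\partial B_j\times W$. As $W\cap Y_0$ is connected, the
number $d_j$ of sheets in $B_j\times W$ is constant. Each of these sheets contributes
$\theta_j$ to $S$. The sheets that lie in no $B_j\times W$ are outside $K\times Y$, and
contribute zero by (i). Therefore
\[
S=d_1\theta_1+\dots+d_m\theta_m\quad\text{on }W\cap Y_0,
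\]
and the right side extends $S$ smoothly to $W$.
\end{proof}

\section{Proofs of the criteria}\label{SEC:CRITERIA}

Let $\alpha$ be a smooth closed $i$-form on $Z$, and let $\omega$ be any smooth closed
form on $Y$ cohomologous to $g^*\alpha$. By (b), the maps $(g\circ f)^*$ and
$f^*\circ g^*$ agree on the class of $\alpha$ provided that
\begin{equation}\label{EQ:GOAL}
\int_X\beta\wedge(g\circ f)^*\alpha=\int_X\beta\wedge f^*\omega
\end{equation}
for all smooth closed $(2k-i)$-forms $\beta$ on $X$. Both sides depend only on
cohomology classes, so we may choose the representatives $\beta$ and $\omega$ as we
wish.

\begin{proof}[Proof of Proposition \ref{PROP:FINITE}]
The image of $(\pr,\widetilde f)$ is compact and contains $(x,f(x))$ for every
$x\notin I_f$, so it contains $\Gamma_f$. Hence
$f^{-1}(y)\subset\pr(\widetilde f^{-1}(y))$ is finite for all $y$, and
$\Sigma_f(Y)=\emptyset$. Given $\beta$, Proposition \ref{PROP:CHANGE} with $A=Y$
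provides a closed form $S$ that is smooth on all of $Y$. Its pairing with the exact
current $g^*\alpha-\omega$ is zero. So (\ref{EQ:CHANGE}), for $h=g$ and for
$h=\id_Y$, gives
\[
\int_X\beta\wedge(g\circ f)^*\alpha=\int_YS\wedge g^*\alpha
=\int_YS\wedge\omega=\int_X\beta\wedge f^*\omega.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:DS}]
For $i\le2p+1$ we have $2k-i>2(k-p-1)\ge2\dim\Sigma_f(I_g)$. By Lemma \ref{LEM:AVOID}
we may assume that $\supp\beta$ is disjoint from $\Sigma_f(I_g)$. Proposition
\ref{PROP:CHANGE} with $A=I_g$ provides a form $S$ that is smooth and closed on an
open neighborhood $N$ of $I_g$. Since $g^*\alpha$ is smooth outside $I_g$, Lemma
\ref{LEM:SMOOTH} lets us choose $\omega$ so that $g^*\alpha-\omega=du$, with $u$
compactly supported in $N$. By (\ref{EQ:CHANGE}), for $h=g$ and for $h=\id_Y$, the two
sides of (\ref{EQ:GOAL}) differ by
\[
\int_YS\wedge(g^*\alpha-\omega)=\int_NS\wedge du=\pm\langle u,d(S|_N)\rangle=0.
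\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR}]
The analytic set $\Sigma=\Sigma_f(I_g)$ satisfies $f(\Sigma\setminus I_f)\subset I_g$.
It is not all of $X$, since $f$ is dominant, and by hypothesis it contains no
hypersurface. So Proposition \ref{PROP:DS} applies with $p=1$. If $k=2$, then $\Sigma$
is finite. Being a union of positive-dimensional components of fibers, it is then
empty, and Proposition \ref{PROP:DS} applies with every $p$.
\end{proof}

\begin{remark}
We have not used the composition formula \cite[Prop.~1.1]{ROEDER}. For completeness,
here is the usual de Rham proof. Represent $[\Gamma_f]$ and $[\Gamma_g]$ by smooth
closed $2k$-forms $F$ on $X\times Y$ and $G$ on $Y\times Z$. Pushforward under a
projection is integration over the fiber, so by Fubini's theorem $f^*\circ g^*$ sends
the class of $\alpha$ to that of
\[
\int_YF\wedge\Big(\int_ZG\wedge\alpha\Big)=\int_Z\Big(\int_YF\wedge G\Big)\wedge\alpha.
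\]
That is, $f^*\circ g^*$ is the action of the class of $\int_YF\wedge G$ in
$H^{2k}(X\times Z)$. A class that acts as zero pairs to zero with all products
$\beta\wedge\alpha$, so it vanishes by the K\"unneth formula and Poincar\'e duality.
Hence $(g\circ f)^*=f^*\circ g^*$ in all degrees if and only if $\int_YF\wedge G$
represents $[\Gamma_{g\circ f}]$.
\end{remark}

\section{Two cautionary examples}\label{SEC:EXAMPLES}

Formula (\ref{EQ:CHANGE}) holds for every closed $\beta$, with no hypothesis on the
fibers, if $S$ is taken to be the trace of $\pi_1^*\beta$ itself. That trace need not
be smooth, or even bounded, for a finite map. If $f:\PP^1\to\PP^1$ is given by $w=z^2$
and $\beta=dz\wedge d\bar z$ near $0$, then the trace is $dw\wedge d\bar w/(2|w|)$ near
$0$. This is why we replace $\pi_1^*\beta$ by $\theta$.

Nor is it enough that $S$ be closed and that all the integrals converge. Let
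$f:X\to\PP^2$ be the blow-up of a point and let $g=f^{-1}$. Then $(g\circ f)^*$ is the
identity of $H^2(X)\cong\C^2$, while $f^*\circ g^*$ factors through
$H^2(\PP^2)\cong\C$. So for some $\alpha$ and $\beta$, with $S$ the trace of
$\pi_1^*\beta$, the absolutely convergent integral
$\int_{\PP^2}S\wedge(g^*\alpha-\omega)$ is nonzero, although its first factor is closed
and its second is exact. Here $\Sigma_f(I_g)$ is the exceptional curve, and Proposition
\ref{PROP:DS} applies with $p=0$. Thus the bound $i\le2p+1$ cannot be replaced by
$i\le 2p+2$.

\begin{thebibliography}{99}

\bibitem{AMERIK} E.~Amerik, \emph{A computation of invariants of a rational self-map},
Ann. Fac. Sci. Toulouse Math. (6) \textbf{18} (2009).

\bibitem{BAYRAKTAR} T.~Bayraktar, \emph{Green currents for meromorphic maps of compact
K\"ahler manifolds}, J. Geom. Anal. \textbf{23} (2013).

\bibitem{BK} E.~Bedford and K.~Kim, \emph{Degree growth of matrix inversion: birational
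maps of symmetric, cyclic matrices}, Discrete Contin. Dyn. Syst. \textbf{21} (2008).

\bibitem{DEMAILLY} J.-P.~Demailly, \emph{Complex Analytic and Differential Geometry},
online book, 2012.

\bibitem{DERHAM} G.~de~Rham, \emph{Differentiable Manifolds}, Grundlehren Math. Wiss.
266, Springer, 1984.

\bibitem{DF} J.~Diller and C.~Favre, \emph{Dynamics of bimeromorphic maps of surfaces},
Amer. J. Math. \textbf{123} (2001).

\bibitem{DS1} T.-C.~Dinh and N.~Sibony, \emph{Pull-back of currents by holomorphic maps},
Manuscripta Math. \textbf{123} (2007); arXiv:math/0606248.

\bibitem{DS2} T.-C.~Dinh and N.~Sibony, \emph{Super-potentials of positive closed
currents, intersection theory and dynamics}, Acta Math. \textbf{203} (2009).

\bibitem{FISCHER} G.~Fischer, \emph{Complex Analytic Geometry}, Lecture Notes in Math.
538, Springer, 1976.

\bibitem{FS} J.~E.~Forn\ae ss and N.~Sibony, \emph{Complex dynamics in higher dimension
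II}, in Modern Methods in Complex Analysis, Ann. of Math. Stud. 137, Princeton Univ.
Press, 1995.

\bibitem{KR} S.~Koch and R.~K.~W.~Roeder, \emph{Computing dynamical degrees of rational
maps on moduli space}, Ergodic Theory Dynam. Systems \textbf{36} (2016); arXiv:1403.5840.

\bibitem{LOJ} S.~\L ojasiewicz, \emph{Triangulation of semi-analytic sets}, Ann. Scuola
Norm. Sup. Pisa (3) \textbf{18} (1964).

\bibitem{ROEDER} R.~K.~W.~Roeder, \emph{The action on cohomology by compositions of
rational maps}, Math. Res. Lett. \textbf{22} (2015); arXiv:1306.2210.

\bibitem{SMITH} L.~Smith, \emph{Transfer and ramified coverings}, Math. Proc. Cambridge
Philos. Soc. \textbf{93} (1983).

\bibitem{TAKENAWA} T.~Takenawa, \emph{Degree growth, orbit graphs, and functoriality for
birational dynamical systems}, arXiv:2606.29274.

\bibitem{TRUONG} T.~T.~Truong, \emph{Pull-back of currents by meromorphic maps}, Bull.
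Soc. Math. France \textbf{141} (2013); arXiv:1107.1743.

\end{thebibliography}

\end{document}
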